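\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15cm,22cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oX}{\overline{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Bl}{\operatorname{Bl}}

\begin{document}

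\title[Fano complete intersection threefolds]{Gromov--Witten Theory of Fano Complete Intersection Threefolds via Nodal Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, in all genera and positive degrees, for the primary Gromov--Witten invariants of Fano complete intersection threefolds with any number of primitive insertions. Descendants of positive powers of the hyperplane class are also allowed. Although the quantum cohomology is not semisimple when primitive classes are present, the invariants are finite linear combinations of invariants of an explicit rational threefold with semisimple quantum cohomology. They are therefore given by Givental's graph sum. The main step replaces a pair of primitive insertions by the condition that the curve pass through a node of a degenerate target.
\end{abstract}

\maketitle
\tableofcontents
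\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth complex projective threefold. Homology and cohomology have rational coefficients and are identified by Poincar\'e duality. For a curve class $\beta\neq0$ and a monomial $\sa=\prod_{i=1}^N\tau_{k_i}(\alpha_i)$, we write
\[
\langle\sa\rangle^X_{g,\beta}=\int_{[\oM_{g,N}(X,\beta)]^{\rm vir}}\prod_{i=1}^N\psi_i^{k_i}\,\mathrm{ev}_i^*(\alpha_i),
\qquad
\langle\sa\rangle^X_\beta=\sum_{g\geq0}\langle\sa\rangle^X_{g,\beta}\,u^{2g}.
\]
We abbreviate $\tau_0(\alpha)$ to $\alpha$. The series vanishes unless $c_1(X)\cdot\beta$ equals the \emph{weight}
\[
|\sa|=\sum_i\left(k_i+\tfrac12\deg\alpha_i-1\right).
\]

When quantum cohomology is generically semisimple, the Givental--Teleman theorem \cite{Gi,Te} expresses these invariants as finite graph sums built from genus $0$ data. A variety with odd cohomology is never semisimple \cite{HMT}, so the theorem does not apply to the cubic or the quartic threefold. Arg\"uz, Bousseau, Pandharipande, and Zvonkine \cite{ABPZ} found an algorithm for all complete intersections. It proceeds by induction on degree and dimension and inverts several linear systems at each step.

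We show that the primary invariants of Fano complete intersection threefolds are nevertheless given by a semisimple graph sum, including those with primitive insertions. Since $\PP^3$ and the quadric are themselves semisimple, five families have to be considered.

\subsection{The rational models}\label{sec:models}
Let $X\subset\PP^{3+r}$ be a smooth Fano complete intersection of degrees $d_1,\dots,d_r\geq2$, with hyperplane class $H$ and with $h=h^{2,1}(X)>0$. Put $m=\sum d_i$. The index of $X$ is $\iota=4+r-m\in\{1,2\}$. Let
\[
P=\prod_{i=1}^r\PP^{d_i-1},\qquad \cE=\bigoplus_{i=1}^r\cO_P(L_i)^{\oplus d_i},
\]
where $L_i$ is the hyperplane class of the $i$th factor. Then $\dim P=4-\iota$, the rank of $\cE$ is $m$, and $\det\cE=-K_P$. We define a rational threefold $Y$ with a divisor class $H$.

\smallskip\noindent$\bullet$
If $\iota=2$, then $Y\subset\PP^{3+r}\times P$ is the $\PP^1$-bundle of lines in the kernel of a general map $\cO_P^{m+2}\to\cE$. The class $H$ comes from the first factor.

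\smallskip\noindent$\bullet$
If $\iota=1$, choose general sections $(a_1,\dots,a_m)$ and $(b_1,\dots,b_m)$ of $\cE$. Then
\begin{equation}\label{eq:stick}
C_0=\bigcup_{i\leq j}\{a_i=b_j=0\}\subset P
\end{equation}
is a nodal curve with smooth rational components $D_1,\dots,D_q$. We obtain $Y$ by blowing up these components one after another, and we set $H=-K_Y$. Let $F_a$ be the exceptional divisor over $D_a$, and let $f_a$ be the class of its general fiber.

\smallskip
Set
\[
s_i=\frac{d_i^2(d_i^2-1)}{12}\prod_{j\neq i}d_j,\qquad \mu=\sum_{i=1}^r(s_i-1).
\]
The numerical data are as follows.
\[
\begin{array}{c|ccccc}
(d_1,\dots,d_r)&(2,2)&(3)&(2,2,2)&(2,3)&(4)\\ \hline
\iota&2&2&1&1&1\\
h&2&5&14&20&30\\
\mu&2&5&9&13&19\\
q&-&-&12&12&10
\end{array}
\]

We choose $h$ classes in $H_2(Y)=H^4(Y)$. The list $\gamma_1,\dots,\gamma_\mu$ contains, for each $i$, exactly $s_i-1$ classes $\gamma$ with $H\cdot\gamma=0$ and $L_j\cdot\gamma=\delta_{ij}$. Repetitions are allowed. If $\iota=1$, fix a spanning tree of the dual graph of $C_0$. The classes $\gamma_{\mu+1},\dots,\gamma_h$ are the differences $f_a-f_b$, one for each edge outside the tree, where the edge joins $D_a$ to $D_b$ and $a<b$. Finally, put
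\[
A=\sum_{i=1}^rL_i,\qquad A'=\sum_{a=1}^q a\,F_a.
\]

\subsection{The formula}
For $\theta_1,\dots,\theta_{2n}\in H^3$, we write $\Pf(\theta_1,\dots,\theta_{2n})$ for the Pfaffian of the matrix $(\int\theta_i\cup\theta_j)$. The empty Pfaffian is $1$.

\begin{mainthm}\label{thmA}
Let $\sa$ be a product of descendants $\tau_k(H^i)$ with $i\geq1$. Let $0\leq n\leq h$ and $l=\min(n,\mu)$. For all $g\geq0$, $d\geq1$, and $\theta_1,\dots,\theta_{2n}\in H^3(X)$,
\[
\langle\sa\,\theta_1\cdots\theta_{2n}\rangle^X_{g,d}
=\Pf(\theta_1,\dots,\theta_{2n})
\sum_\beta\frac{(A\cdot\beta)^l\,(A'\cdot\beta)^{n-l}}{l!\,(n-l)!\,\prod_{j=l+1}^n(A'\cdot\gamma_j)}\,
\langle\sa\,\gamma_1\cdots\gamma_n\rangle^Y_{g,\beta}.
\]
The sum is over the classes with $H\cdot\beta=d$ and $0\leq L_i\cdot\beta\leq(d_i-1)d$, and it has finitely many nonzero terms. Factors involving $A'$ are omitted when $n=l$.
\end{mainthm}

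Invariants with an odd number of primary primitive insertions, or with more than $2h$ of them, vanish. So Theorem \ref{thmA} covers every primary invariant of positive degree.

\begin{mainthm}\label{thmB}
The quantum cohomology of $Y$ is generically semisimple. The invariants of $X$ in Theorem \ref{thmA} are therefore given in every genus by Givental's graph sum \eqref{eq:givental} for $Y$. In particular, they are determined by the genus $0$ invariants of $Y$.
\end{mainthm}

For example, the primary invariants of the quartic threefold in all genera are determined by the rational curve counts of a blow-up of $\PP^3$ along ten lines.

\subsection{Nodes of the target}
In \cite{ABPZ}, primitive insertions are exchanged for nodes of the domain curve. We use one such node at a time in order to exchange them for nodes of the target. Let
\[
\sfc=\frac{\sin(u/2)}{u/2}.
\]

\begin{mainthm}\label{thmC}
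Let $X$ be a smooth projective threefold with $b_1(X)=0$. Suppose $X$ degenerates, in a projective family over a curve with smooth total space, to a nodal threefold $\oX$. Assume that the vanishing cycles are all nonzero and span a line $\Q S\subset H^3(X)$. Let $\tX$ be the blow-up of the nodes, with exceptional divisors $E_1,\dots,E_s$.

If $\int_XS\cup\eta=1$ and $\sa$ is a product of descendants of classes in $H^{\geq2}(\oX)$, then for every $j$ and every $\beta\neq0$,
\[
\langle\sa\,S\,\eta\rangle^X_\beta=-\sfc\sum_{\tb}\langle\sa\rangle^{\tX}_{\tb}.
\]
The sum is over the classes lying over $\beta$ with $E_j\cdot\tb=1$ and $E_i\cdot\tb=0$ for $i\neq j$.
\end{mainthm}

We prove Theorem \ref{thmC} in \S\ref{sec:trading}. To remove $n$ pairs of insertions, we need a chain of degenerations, each of which kills a single vanishing class. Such chains are studied in \S\ref{sec:flags}. In \S\ref{sec:ci} we construct them by first making the equations of $X$ determinantal, and then degenerating a curve on a $K3$ surface to \eqref{eq:stick}.

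\subsection{Scope}
The central open question discussed in \cite{ABPZ,MR} is whether the Gromov--Witten classes of every smooth projective variety are tautological. We do not settle it. Our results concern numerical invariants in dimension $3$. They do not include descendants of the identity, and Theorem \ref{thmA} does not include descendants of primitive classes.

\subsection{Related work}
The comparison of a smoothing with a small resolution through their common blow-up, and the dimension count behind it, are due to Li and Ruan \cite{LR}. Algebraic treatments are given in \cite{LY,LLW}, and the genus $0$ comparison is interpreted as a limit in \cite{IX}. The formulas there apply to classes which extend over the degeneration, whereas the class $\eta$ of Theorem \ref{thmC} does not extend. We handle it with the nodal degeneration formula of \cite{ABPZ}.

Determinantal transitions of complete intersections go back to \cite{CDLS}, and the determinantal cubic threefold is studied in \cite{HT}. In $\PP^3$, the curves \eqref{eq:stick} are Gaeta's stick figures \cite{Ga}. The semisimplicity of $Y$ follows from the decomposition theorems of Iritani \cite{Ir} and Iritani--Koto \cite{IK}.

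Primitive insertions on Fano complete intersections were studied in genus $0$ by Hu \cite{Hu}. Oberdieck \cite{Ob} proved the correspondence with stable pairs for the threefolds considered here. Maulik and Ranganathan \cite{MR} extended the degeneration method to normal crossings degenerations. Proofs of the Virasoro constraints have recently been announced for complete intersections \cite{OA} and for all smooth projective varieties \cite{LW}. We do not use the results mentioned in this paragraph.

\section{Nodal threefolds}\label{sec:topology}
We recall the topology of a nodal degeneration, following Clemens \cite{Cl}, and describe the class of examples used later.

\subsection{Vanishing cycles}
Let $\oX$ be a projective threefold whose singular points $p_1,\dots,p_s$ are nodes. Let $X$ be a nearby smooth fiber in a flat projective deformation. We always assume $b_1(X)=0$. Topologically, $\oX$ is obtained from $X$ by collapsing disjoint $3$-spheres $S_1,\dots,S_s$. Their classes span an isotropic subspace $V\subset H^3(X)$.

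Let $\tX$ be the blow-up of the nodes. Its exceptional divisor $E_j\simeq\PP^1\times\PP^1$ has normal bundle $\cO(-1,-1)$. We denote its rulings by $\epsilon_j,\epsilon_j'$ and put $\delta_j=\epsilon_j-\epsilon_j'$. We have
\begin{equation}\label{eq:c1}
c_1(\tX)=c_1(\oX)-\textstyle\sum_jE_j.
\end{equation}
If $\oX$ has a projective small resolution $Y$, with exceptional curves $\gamma_j$, then $\pi\colon\tX\to Y$ is the blow-up along these curves. We label the rulings so that $\pi_*\delta_j=\gamma_j$.

The smooth locus $U$ of $\oX$ is identified with an open subset of each of $X$, $\tX$, and $Y$. For $i\geq2$, a class in $H^i(\oX)=H^i_c(U)$ extends by zero to all three. We use one letter for all these extensions.

\begin{lemma}\label{lem:top}\leavevmode
\begin{enumerate}
\item[(i)] The map $H^i(\oX)\to H^i(X)$ is bijective for $i=2$, is surjective for $i=4,6$, and has image $V^\perp$ for $i=3$.
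\item[(ii)] The map $H^3(\oX)\to H^3(\tX)$ is surjective and induces an isometry $V^\perp/V\simeq H^3(\tX)$. The same holds for $Y$. Moreover, $b_1(\tX)=0$ and $H^4(\oX)\simeq H^4(Y)$.
\item[(iii)] The kernel of $H_2(\tX)\to H_2(\oX)$ is spanned by the rulings. For suitable orientations of the spheres, $\sum c_j\delta_j=0$ if and only if there is $\eta\in H^3(X)$ with $c_j=\eta\cdot S_j$ for all $j$. The classes $\gamma_j$ satisfy the same relations as the $\delta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the long exact sequences for the inclusions of $U$, together with the vanishing of the odd cohomology of $E_j$ and $\gamma_j$. They give (i), the first statement of (iii), and all of (ii) except the isometry. Extension by zero preserves intersection numbers, so $V^\perp/V$ and $H^3(\tX)$ are both the quotient of $H^3_c(U)$ by its radical.

The group $H_2(U)$ injects into $H_2(\tX)$ and $H_2(Y)$. The meridian $2$-sphere of $S_j$ generates the second homology of the link of $p_j$, and it maps to $\pm\delta_j$. The relations among the meridians are given by the exact sequence
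\[
H_3(X)\to H_3(X,U)=\Q^s\to H_2(U).\qedhere
\]
\end{proof}

By (i), $H_2(X)=H_2(\oX)$. A curve class on $\tX$ or $Y$ \emph{lies over} $\beta\in H_2(X)$ if its push-forward to $\oX$ is $\beta$.

\subsection{Blow-ups along nodal curves}
Let $P$ be a smooth projective threefold without odd cohomology. Let $C_0$ be a nodal curve on a smooth surface in $P$, with smooth rational components $D_1,\dots,D_q$. Let $C$ be a smoothing of $C_0$ on that surface.

\begin{lemma}\label{lem:curves}
The threefold $\oX=\Bl_{C_0}P$ has one node over each node $e$ of $C_0$, with the same smoothing parameter, and is smooth elsewhere.
\begin{enumerate}
\item[(i)] Under $H_3(\Bl_CP)\simeq H_1(C)$, the sphere $S_e$ corresponds to a nonzero multiple of the vanishing circle of $e$.
\item[(ii)] Blowing up $D_1,\dots,D_q$ in order gives a projective small resolution $Y$ of $\oX$. If $e\in D_a\cap D_b$ with $a<b$, then $\gamma_e=f_a-f_b$.
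\end{enumerate}
\end{lemma}

\begin{proof}
Near $e$, the family of curves has ideal $(z,xy-t)$. One chart of its blow-up is smooth over the base, and the other is $xy-zw=t$.

Let $N\subset P$ be a small ball around $e$. The group $H_3(\Bl_{C\cap N}N)=H_1(C\cap N)$ is spanned by the vanishing circle. Collapsing $S_e$ gives $\Bl_{C_0\cap N}N$, which retracts to $\PP^1$. Hence $S_e$ spans the same group, and (i) follows.

For (ii), blow up $(z,x)$. In the chart $z=xz'$, the ideal $(z,xy)$ becomes $x\cdot(z',y)$, and $(z',y)$ defines the strict transform of the second branch. In the other chart the ideal is principal. So $Y$ maps to $\oX$, and it is locally the blow-up of the plane $x=z=0$ in $xy=zw$. The fiber of $Y$ over $e$ is the total transform of a fiber of the first blow-up. It has class $f_a$ and consists of $\gamma_e$ and a fiber of $F_b$.
\end{proof}

\section{Primitive insertions and nodes of the target}\label{sec:trading}
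We prove Theorem \ref{thmC} and a parallel formula for the small resolution. A dimension count gives both formulas up to universal series, which we determine from two examples.

Throughout the section, $X$ is a smoothing of $\oX$ over a curve, with smooth total space, and $\beta\in H_2(X)$ is nonzero. A monomial is \emph{admissible} if its classes lie in $H^{\geq2}(\oX)$. For $I\subset\{1,\dots,s\}$, let $\cB_I$ be the set of classes $\tb\in H_2(\tX)$ lying over $\beta$ with $E_j\cdot\tb=1$ for $j\in I$ and $E_j\cdot\tb=0$ otherwise. Put
\[
\sM_I(\sa)=\sum_{\tb\in\cB_I}\langle\sa\rangle^{\tX}_{\tb}.
\]
The sum is finite because $-\sum E_j$ is ample relative to $\oX$.

\subsection{Three degenerations}
Each of $X$, $\tX$, and $Y$ degenerates to $\tX$ with a \emph{cap} attached along every $E_j$.
\begin{enumerate}
\item[(a)] For $X$, make a base change of order $2$ and blow up the nodes of the total space. The caps are smooth quadric threefolds.
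\item[(b)] For $\tX$, degenerate to the normal cone of $\bigcup E_j$. The caps are $\PP_{E_j}(\cO(-1,-1)\oplus\cO)$. The divisor $E_j$ of the general fiber specializes to the zero section of the cap.
\item[(c)] For $Y$, degenerate to the normal cone of $\bigcup\gamma_j$. The caps are $\PP_{\gamma_j}(\cO(-1)^{\oplus2}\oplus\cO)$.
\end{enumerate}

We use Li's degeneration formula \cite{Li} and its nodal version \cite[Theorem B and \S2.2]{ABPZ}. They express an invariant of the general fiber as a sum of products of relative invariants of the two sides, with matching contact orders and dual relative insertions. In the nodal version, each imposed node of the domain is assigned to one of the two sides. We take the second side to be the disjoint union of the caps; the proofs do not use connectedness of that side. Both formulas are identities of virtual cycles, so they apply to cohomology classes defined on a neighborhood of the special fiber.

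In all three cases the special fiber maps to $\oX$ and the caps are contracted. An admissible class therefore vanishes on the caps, and its marking lies on $\tX$. We call the relative invariant of $(\tX,\bigcup E_j)$ in a term of the formula the \emph{outer factor}. Since the domain is connected and $\beta\neq0$, every connected piece of the domain on a cap has a contact point with $E_j$.

\begin{lemma}\label{lem:dim}
Let $\sa$ be admissible of weight $c_1(X)\cdot\beta-k$. Consider an outer factor with interior insertions $\sa$, with $\nu$ imposed nodes, with contact partition $\lambda$, and with relative insertions of total complex degree $p$. It vanishes unless
\[
2|\lambda|-\ell(\lambda)+p+\nu=k.
\]
In particular, $|\lambda|\leq k$. If $|\lambda|=k$, then all contacts are simple and $p=\nu=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:c1}, the outer class has Chern number $c_1(X)\cdot\beta-|\lambda|$. With $N$ interior markings, the relative virtual dimension is
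\[
c_1(X)\cdot\beta-2|\lambda|+\ell(\lambda)+N-\nu.
\]
In dimension $3$ it depends neither on the genus nor on the number of components. The integrand has degree $|\sa|+N+p$.
\end{proof}

In every term which survives below, each cap carries at most one contact point. The outer curve is then connected, the genera add, and the caps contribute independent factors. We call a series \emph{universal} if it depends only on the type of cap and on the conditions imposed there.

\begin{lemma}\label{lem:basic}
Let $\sa$ be admissible.
\begin{enumerate}
\item[(i)] There is a universal series $\sigma=1+O(u^2)$ with the following property. For $\tb\in\cB_I$, the series $\langle\sa\rangle^{\tX}_{\tb}$ is $\sigma^{|I|}$ times the outer factor of class $\tb$ with simple contacts and identity relative insertions.
\item[(ii)] $\langle\sa\rangle^X_\beta=\sM_\emptyset(\sa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
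For (i), both sides vanish unless $k=|I|$ in Lemma \ref{lem:dim}. Use degeneration (b). For $j\in I$, the curve meets the zero section of the $j$th cap, so it has a contact with $E_j$. By Lemma \ref{lem:dim}, these contacts are simple and there are no others. Each cap curve has the fiber class and a point condition at its contact. It contributes a series $\sigma$ with genus $0$ term $1$.

For (ii), we may assume $k=0$. In degeneration (a) there are then no contacts. Apply (i) with $I=\emptyset$.
\end{proof}

Part (ii) is the argument of \cite{LR}. By (i), we may replace outer factors by absolute invariants of $\tX$, absorbing $\sigma^{-1}$ into the cap series. We do so from now on.

\subsection{Two test cases}\label{sec:test}
Let $C\subset\PP^3$ be a smooth plane cubic. Degenerate it, in a general pencil, to a conic and a transverse line $(s=2)$ or to a triangle $(s=3)$. Put $X=\Bl_C\PP^3$, and let $\beta=f$ be the exceptional fiber class. By Lemma \ref{lem:curves}, the hypotheses of Theorem \ref{thmC} hold and $Y$ exists.

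We use Pandharipande's formula for degenerate contributions \cite{Pa}. A smooth rational curve contributes to its own class with multiplicity $\sfc^{-2}$ if its normal bundle is $\cO(-1)^{\oplus2}$, and with multiplicity $\sfc^{-1}$ if its normal bundle is $\cO\oplus\cO(-1)$.

Fix a node $p_j$, lying over $D_a\cap D_b$ with $a<b$. We claim
\begin{align}
\langle S\,\eta\rangle^X_f&=-\sfc^{-1},\label{eq:testX}\\
\sum_{\beta'\mapsto f}\langle\gamma_j\rangle^Y_{\beta'}\,Q^{\beta'}&=\sfc^{-1}(1-Q^{\gamma_j})\,Q^{f_b},\label{eq:testY}\\
\sum_{\tb\in\cB_{\{j\}}}\langle\ \rangle^{\tX}_{\tb}\,Q^{\pi_*\tb}&=\sfc^{-2}\,Q^{f_b}.\label{eq:testM}
\end{align}

Let $i\colon F\to X$ be the exceptional divisor and $p\colon F\to C$ its ruling. The two-pointed virtual class of class $f$ pushes forward to a multiple of $[F\times_CF]$. The multiplicity is computed on a general fiber and equals $\sfc^{-1}$. For $\theta=i_*p^*x$ and $\theta'=i_*p^*x'$ with $x,x'\in H^1(C)$, we have
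\[
p_*i^*\theta=-x,\qquad \int_X\theta\cup\theta'=-\int_Cx\cup x'.
\]
This gives \eqref{eq:testX}.

On $Y$, a connected curve lying over $f$ is contracted to a point of $C_0$. The one-pointed virtual class of class $\beta'$ therefore pushes forward to a combination of the divisors $F_1,\dots,F_q$. Computing at their general points, we find $\sfc^{-1}[F_v]$ if $\beta'=f_v$, and zero otherwise. The only nonzero intersections with $\gamma_j=f_a-f_b$ are $F_b\cdot\gamma_j=1$ and $F_a\cdot\gamma_j=-1$. This gives \eqref{eq:testY}.

On $\tX$, an effective cycle over $f$ consists of the strict transform of one fiber together with curves in the $E_i$. A curve in $E_i$ has negative intersection with $E_i$. So the only effective cycle with class in $\cB_{\{j\}}$ is the strict transform of the fiber through $p_j$. It is also the strict transform under $\pi$ of a fiber of $F_b$. Since $\gamma_j$ is transverse to $F_b$, its normal bundle is $\cO(-1)^{\oplus2}$. This gives \eqref{eq:testM}.

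\subsection{The small resolution}
\begin{proposition}\label{prop:Y}
Suppose $\oX$ has a projective small resolution $Y$. For $\sa$ admissible and $|I|=k$,
\begin{equation}\label{eq:Yseries}
\sum_{\beta'\mapsto\beta}\Big\langle\sa\prod_{j\in I}\gamma_j\Big\rangle^Y_{\beta'}Q^{\beta'}
=\sfc^k\prod_{j\in I}(1-Q^{\gamma_j})\sum_{\tb\in\cB_I}\langle\sa\rangle^{\tX}_{\tb}\,Q^{\pi_*\tb}.
\end{equation}
In particular, the left side is a finite sum. If $A\in H^2(Y)$ satisfies $A\cdot\gamma_j\neq0$ for $j\in I$, then
\begin{equation}\label{eq:Ymoment}
\sum_{\beta'\mapsto\beta}\frac{(A\cdot\beta')^k}{k!\,\prod_{j\in I}(A\cdot\gamma_j)}\Big\langle\sa\prod_{j\in I}\gamma_j\Big\rangle^Y_{\beta'}=(-\sfc)^k\,\sM_I(\sa).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $|\sa|=c_1(X)\cdot\beta-k$. In degeneration (c), extend the class $\gamma_j$ by the strict transform of $\gamma_j\times\mathbb{A}^1$. It meets the special fiber only in the $j$th cap. Every cap indexed by $I$ is therefore met by the curve. By Lemma \ref{lem:dim}, each of these caps has one simple contact, carrying a point condition on the cap side, and no other cap is met.

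Thus \eqref{eq:Yseries} holds with each factor $\sfc\,(1-Q^{\gamma_j})$ replaced by $\rho(u,Q^{\gamma_j})$, for a universal series $\rho\in\Q[[u,z]]$. The variable $z$ records the degree of the cap curve over $\gamma_j$. Equations \eqref{eq:testY} and \eqref{eq:testM} give $\rho=\sfc\,(1-z)$.

For \eqref{eq:Ymoment}, substitute $Q^{\beta'}=e^{x\,A\cdot\beta'}$ and take the coefficient of $x^k$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
We may assume $|\sa|=c_1(X)\cdot\beta-1$. Write $\sM_j=\sM_{\{j\}}(\sa)$. By Lemma \ref{lem:top}(iii), the classes $\delta_j$ satisfy a unique relation $\sum c_j\delta_j=0$ up to scale, and every $c_j$ is nonzero.

\medskip\noindent$\bullet$ \textbf{Inserting a difference of rulings.}
Apply degeneration (b) to $\langle\sa\,\delta_j\rangle^{\tX}_{\tb}$ with $\tb\in\cB_\emptyset$, placing $\delta_j$ in the zero section of the $j$th cap. By Lemma \ref{lem:dim}, there is a single simple contact, which lies on $E_j$. The cap curve has intersection number $0$ with the zero section, so it projects to $\epsilon_j$ or $\epsilon_j'$.

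The involution exchanging the rulings changes the sign of $\delta_j$. Hence the two cases contribute $\omega$ and $-\omega$, for a universal series $\omega$. The corresponding total classes differ by $\delta_j$. Therefore, for an affine function $w$ on $H_2(\tX)$ with linear part $D$,
\begin{equation}\label{eq:ruling}
\sum_{\tb\in\cB_\emptyset}w(\tb)\,\langle\sa\,\delta_j\rangle^{\tX}_{\tb}=\omega\,(D\cdot\delta_j)\,\sM_j.
\end{equation}

The series $\omega$ is not zero. Indeed, consider genus $0$ cap curves over $\epsilon_j$ with a given contact point. They lie in the surface $\mathbb{F}_1$ over the ruling through that point, and they form the pencil of lines through the point. The pencil has the expected dimension. Its general member has normal bundle $\cO(1)\oplus\cO$, so it is unobstructed with the point fixed. The pencil sweeps out $\mathbb{F}_1$ once, and so
\[
\omega(0)=\delta_j\cdot[\mathbb{F}_1]=-1.
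\]

Multiply \eqref{eq:ruling} by $c_j$ and sum over $j$. The left side vanishes for every $D$, so $\sum c_j\sM_j\delta_j=0$. By uniqueness of the relation, all the $\sM_j$ are equal. We denote their common value by $\sM$.

\medskip\noindent$\bullet$ \textbf{Inserting the diagonal.}
By the splitting axiom, inserting the diagonal class $\Delta$ at two further markings imposes one node on the domain. Apply the nodal degeneration formula to (a) and (b).

If the imposed node lies on $\tX$, then by Lemma \ref{lem:dim} there are no contacts. The resulting term is the same for the two degenerations. If the imposed node lies on a cap, then there is one simple contact, on that cap. The resulting term is a universal multiple of the corresponding $\sM_j$. Hence
\begin{equation}\label{eq:diag}
\langle\sa\,\Delta_X\rangle^X_\beta-\sum_{\tb\in\cB_\emptyset}\langle\sa\,\Delta_{\tX}\rangle^{\tX}_{\tb}=s\,\xi\,\sM
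\end{equation}
for a universal series $\xi$. We now evaluate the left side by the K\"unneth decomposition.

\medskip\noindent$\bullet$ \textbf{The odd part.}
Complete $(S,\eta)$ to a symplectic basis of $H^3(X)$. By Lemma \ref{lem:top}, the other basis vectors lift to $H^3(\oX)$ and give a symplectic basis of $H^3(\tX)$. Their contributions to \eqref{eq:diag} cancel by Lemma \ref{lem:basic}(ii). What remains is $-2\langle\sa\,S\,\eta\rangle^X_\beta$.

\medskip\noindent$\bullet$ \textbf{The even part.}
By the string and divisor equations, the even part of $\langle\sa\,\Delta_X\rangle^X_\beta$ is $2\langle\sa\,\beta\rangle^X_\beta$ plus correction terms, where $\beta$ is inserted as a class in $H^4(X)$. The same holds on $\tX$ with $\tb$ in place of $\beta$.

A correction term replaces a factor $\tau_{k_i}(\alpha_i)$ of $\sa$ by $\tau_{k_i-1}\otimes\tau_0$ applied to a K\"unneth component of $\Delta_*\alpha_i$ with second factor of degree $4$ or $6$. On both $X$ and $\tX$, the class $\Delta_*\alpha_i$ is the extension by zero of one class in $H_c^*(U\times U)$. The correction terms are thus given by the same admissible monomials, and they cancel by Lemma \ref{lem:basic}(ii).

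Choose a lift $b\in H^4(\oX)$ of $\beta$. For $\tb\in\cB_\emptyset$, the difference $\tb-b$ is a combination of rulings with intersection number $0$ against every $E_j$. It is therefore a combination of the independent classes $\delta_2,\dots,\delta_s$:
\[
\tb=b+\sum_{j=2}^sw_j(\tb)\,\delta_j.
\]
Here $w_j$ is affine, and its linear part takes the value $1$ on $\delta_j$. By Lemma \ref{lem:basic}(ii) and \eqref{eq:ruling},
\[
\sum_{\tb\in\cB_\emptyset}\langle\sa\,\tb\rangle^{\tX}_{\tb}=\langle\sa\,\beta\rangle^X_\beta+(s-1)\,\omega\,\sM.
\]

\medskip\noindent$\bullet$ \textbf{The constant.}
Equation \eqref{eq:diag} now reads
\[
\langle\sa\,S\,\eta\rangle^X_\beta=\kappa_s\,\sM,\qquad \kappa_s=-\tfrac s2\,\xi-(s-1)\,\omega.
\]
By \eqref{eq:testX} and \eqref{eq:testM}, $\kappa_2=\kappa_3=-\sfc$. Since $\kappa_s$ is affine in $s$, it equals $-\sfc$ for all $s$. \qed

\section{Flagged transitions}\label{sec:flags}
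We now iterate Theorem \ref{thmC} along a chain of partial smoothings. Bases of deformations are considered \'etale locally near the distinguished point.

\begin{definition}\label{def:flag}
A \emph{flagged transition of rank $\mu$} from $X$ to $Y$ consists of a nodal threefold $\oX$ with projective small resolution $Y$, together with a flat projective deformation of $\oX$ over a smooth base $(B,0)$ with smooth general fiber $X$. Write the deformation near $p_j$ as $xy-zw=t_j$. We require:
\begin{enumerate}
\item[(i)] The functions $t_1,\dots,t_\mu$ are coordinates on $B$, and $S_1,\dots,S_\mu$ is a basis of $V$.
\item[(ii)] Let $B_k=\{t_1=\dots=t_k=0\}$ and $V_k=\langle S_1,\dots,S_k\rangle$ for $0\leq k\leq\mu$. If $S_j\in V_k$, then $t_j$ vanishes on $B_k$. Otherwise $t_j|_{B_k}$ has nonzero differential at $0$. \hfill$\Diamond$
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:flag}
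Consider a flagged transition of rank $\mu$. Let $\sa$ be an admissible monomial in even classes, and let $w$ be a finitely supported function on $H_2(X)\setminus\{0\}$. Suppose there is a series $\mathsf{F}$ such that
\[
\sum_\beta w(\beta)\,\langle\sa\,\theta_1\cdots\theta_{2n}\rangle^X_\beta=\mathsf{F}\cdot\Pf(\theta_1,\dots,\theta_{2n})
\]
for all $\theta_i\in H^3(X)$. Put $l=\min(n,\mu)$, and let $A\in H^2(Y)$ satisfy $A\cdot\gamma_j\neq0$ for $j\leq l$. Then, for all $\theta_i\in H^3(Y)$,
\begin{multline*}
\sum_\beta w(\beta)\sum_{\beta'\mapsto\beta}\frac{(A\cdot\beta')^l}{l!\,\prod_{j\leq l}(A\cdot\gamma_j)}
\langle\sa\,\gamma_1\cdots\gamma_l\,\theta_1\cdots\theta_{2(n-l)}\rangle^Y_{\beta'}\\
=\mathsf{F}\cdot\Pf(\theta_1,\dots,\theta_{2(n-l)}).
\end{multline*}
\end{proposition}

\begin{proof}
Let $J_k=\{j: S_j\in V_k\}$. The fiber over a general point of $B_k$ near $0$ has exactly the nodes indexed by $J_k$. Let $X_k$ be its blow-up at these nodes. Thus $X_0=X$ and $X_\mu=\tX$. By Lemma \ref{lem:top}, $H^3(X_k)=V_k^\perp/V_k$.

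Take a curve in $B_{k-1}$ meeting $B_k$ transversally at a general point. In the family over this curve, blow up the sections of nodes indexed by $J_{k-1}$. For $j\in J_k\setminus J_{k-1}$, the function $t_j$ has a simple zero on the curve by Definition \ref{def:flag}(ii). We obtain a nodal degeneration of $X_{k-1}$ with smooth total space, and the blow-up of its special fiber is $X_k$.

The nodes are smoothed inside disjoint balls, so the vanishing cycles of this degeneration are the images of the $S_j$ with $j\in J_k\setminus J_{k-1}$. They are nonzero and span the line $V_k/V_{k-1}$. Hence Theorem \ref{thmC} applies.

Put $l_k=\min(n,k)$. Define a form on $H^3(X_k)$ by
\[
\Phi_k(\theta_1,\dots,\theta_{2(n-l_k)})=(-\sfc)^{l_k}\sum_\beta w(\beta)\sum_{\tb}\langle\sa\,\theta_1\cdots\theta_{2(n-l_k)}\rangle^{X_k}_{\tb}.
\]
The inner sum is over the classes lying over $\beta$ with $E_j\cdot\tb=1$ for $j\leq l_k$ and $E_j\cdot\tb=0$ for the other $j\in J_k$.

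We show by induction that $\Phi_k=\mathsf{F}\cdot\Pf$. The case $k=0$ is the hypothesis. By Lemma \ref{lem:top}(ii), any classes $\theta_i\in H^3(X_k)$ lift to the nodal special fiber. They then define classes on $X_{k-1}$ with the same intersection numbers, all orthogonal to the vanishing class $S$. If $k\leq n$, Theorem \ref{thmC} for the node $p_k$ gives
\[
\Phi_k(\theta_1,\theta_2,\dots)=\Phi_{k-1}(S,\eta,\theta_1,\theta_2,\dots)=\mathsf{F}\cdot\Pf(\theta_1,\theta_2,\dots),
\]
by expansion of the Pfaffian along its first row. If $k>n$, then $\Phi_k=\Phi_{k-1}$ by Lemma \ref{lem:basic}(ii).

To conclude, apply \eqref{eq:Ymoment} to $\Phi_\mu$ with $I=\{1,\dots,l\}$.
\end{proof}

\section{Fano complete intersections}\label{sec:ci}
We return to the notation of \S\ref{sec:models}. We connect $X$ to $Y$ by one flagged transition if $\iota=2$ and by two if $\iota=1$.

\subsection{Determinantal equations}
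For a map $\phi\colon\cO_P^{m+\iota}\to\cE$, put
\[
Y_\phi=\{(x,y)\in\PP^{3+r}\times P:\ \phi(y)\,x=0\}.
\]
The equations are bilinear. They can also be written as $M_i(x)\,y_i=0$ for $1\leq i\leq r$, where $M_i$ is a $d_i\times d_i$ matrix of linear forms.

Let $\phi$ be general. Then $Y_\phi$ is a smooth threefold by Bertini's theorem. The map $\phi$ fails to be surjective in codimension $\iota+1$. If $\iota=2$, that locus is empty and $Y_\phi=Y$. If $\iota=1$, it is a smooth curve $C$, along which the corank is $1$. Eliminating $m-1$ of the variables locally shows that $Y_\phi=\Bl_CP$. In both cases, $H,L_1,\dots,L_r$ form a basis of $H^2(Y_\phi)$.

\begin{proposition}\label{prop:first}
There is a flagged transition of rank $\mu=\sum(s_i-1)$ from $X$ to $Y_\phi$. Its exceptional curves are $s_i$ lines in the factor $\PP^{d_i-1}$, for each $i$. For the first $\mu$ of them, we may take all but one for each $i$, in any order.
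\end{proposition}

\begin{proof}
The image of $Y_\phi$ in $\PP^{3+r}$ is
\[
\oX=\{\det M_1=\dots=\det M_r=0\}.
\]
Away from the origin, a general linear map $(M_1,\dots,M_r)$ is transverse to the stratification by ranks. So $\oX$ is singular exactly where one $M_i$ has corank $2$ and the others have corank $1$. These points are nodes, and $Y_\phi$ is a small resolution with exceptional curves $\PP(\ker M_i)$. The locus of $d\times d$ matrices of corank at least $2$ has degree $d^2(d^2-1)/12$. Hence there are $s_i$ nodes of type $i$, and $s_i\geq2$ in our five cases.

The relations $\sum c_j\gamma_j=0$ are those for which the $c_j$ of each type add up to zero. By Lemma \ref{lem:top}(iii), every $S_j$ is nonzero, and omitting one sphere of each type gives a basis of $V$.

A nodal Fano threefold satisfies $H^2(\oX,T_{\oX})=0$ by \cite{Fr,Na}. So $\mathrm{Ext}^1(\Omega_{\oX},\cO_{\oX})$ surjects onto the sum of the first-order deformation spaces of the nodes. The Euler sequence gives $H^1(\oX,T_{\PP^{3+r}}|_{\oX})=0$, so every first-order deformation comes from varying the equations. Hence the smoothing parameters $t_j$ define a submersion from the space of equations to $\C^{s_1+\dots+s_r}$.

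Choose a smooth germ $B$ which maps isomorphically to the germ of the linear subspace
\[
\{(\lambda(S_j))_j:\ \lambda\in\mathrm{Hom}(V,\C)\}.
\]
Both conditions of Definition \ref{def:flag} hold. The general fiber is a smooth complete intersection, deformation equivalent to $X$.
\end{proof}

\subsection{Degenerating the curve}
In this subsection $\iota=1$. Let $\phi_0$ be the $m\times(m+1)$ matrix whose $i$th row has $a_i$ in column $i$, has $b_i$ in column $i+1$, and is zero elsewhere. Its maximal minors are, up to sign,
\[
a_1\cdots a_k\,b_{k+1}\cdots b_m,\qquad 0\leq k\leq m.
\]
The $2m$ divisors $a_i=0$ and $b_j=0$ have normal crossings. The minors therefore generate the ideal $\bigcap_{i\leq j}(a_i,b_j)$ of the reduced curve $C_0$.

Each nonempty set $\{a_i=b_j=0\}$ is a one-dimensional product of linear spaces, and so is a copy of $\PP^1$. At most three of the divisors pass through any point. Hence the ideal of $C_0$ is locally of the form $(z,x)$ or $(z,xy)$, and $C_0$ is nodal. The Hilbert--Burch resolution
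\[
0\to\cE^\vee\otimes K_P\to K_P^{\oplus(m+1)}\to I_{C_0}\to0
\]
gives $H^1(I_{C_0})=0$, so $C_0$ is connected. Let $G$ be its dual graph.

\begin{proposition}\label{prop:second}
There is a flagged transition of rank $b_1(G)$ from a smooth member of the family $Y_\phi$ to $Y$. Its first $b_1(G)$ exceptional curves correspond to the edges outside any given spanning tree of $G$.
\end{proposition}

\begin{proof}
Let $\Sigma\in|-K_P|$ be defined by a general linear combination of the maximal minors of $\phi_0$. It is smooth away from $C_0$ by Bertini's theorem. Being singular at a given smooth point of $C_0$ imposes two conditions, and being singular at a given node imposes one. So $\Sigma$ is a smooth $K3$ surface.

After a constant change of basis, $\phi_0=(\chi,v_0)$, where $\chi\colon\cO_P^m\to\cE$ and $\det\chi$ defines $\Sigma$. The cokernel of $\chi$ is a line bundle $\mathcal{L}$ on $\Sigma$. It is globally generated, and $H^0(\cE)\to H^0(\mathcal{L})$ is surjective. For $v\in H^0(\cE)$, the degeneracy scheme of $(\chi,v)$ is the zero scheme $C_v$ of the induced section of $\mathcal{L}$. When that section is nonzero, $Y_{(\chi,v)}=\Bl_{C_v}P$.

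We take $B=|\mathcal{L}|$, with the distinguished point $[C_0]$, and the family of these blow-ups. The general member is smooth. By Lemma \ref{lem:curves}, $Y$ is a small resolution of the central one.

Let $D\subset C_0$ be a connected subcurve. Since $\Sigma$ is a $K3$ surface, the tangent space to $|D|$ at $D$ is $H^0(D,\omega_D)$. The components of $D$ are rational, so residues identify this space with the first homology of the dual graph of $D$. The differential of the smoothing parameter $t_e$ is a nonzero multiple of the residue at $e$, which is the coefficient $e^*$ of the edge $e$.

Apply this to $D=C_0$. The vanishing circles span a copy of $H^1(G)$, in which the circle of $e$ is $\pm e^*$. By Lemma \ref{lem:curves}(i), the vectors $S_e$ and $dt_e$ thus have the same linear dependencies, up to nonzero scalars. The edges outside a spanning tree give a basis of $H^1(G)$. This proves Definition \ref{def:flag}(i) and the nonvanishing statement in (ii).

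It remains to show that $t_e$ vanishes on $B_k$ for every $e\in J_k=\{e:S_e\in V_k\}$. Let $G_1,\dots,G_p$ be the components of the graph obtained from $G$ by deleting the edges in $J_k$. Let $Z_1,\dots,Z_p$ be the corresponding subcurves of $C_0$. The cycles avoiding $J_k$ form the annihilator of $V_k$, so
\[
\sum_ib_1(G_i)=b_1(G)-k=\dim B_k.
\]

The nodes of $Z_i$ which belong to $J_k$ do not disconnect its dual graph. Their smoothing parameters therefore have independent differentials on $|Z_i|$. The locus in $|Z_i|$ where these nodes persist is smooth of dimension $b_1(G_i)$.

Addition of divisors is a finite map from the product of these loci to $B$. Along its image, all the nodes in $J_k$ persist, since those joining different $Z_i$ are transverse intersections. The image lies in the smooth germ $B_k$ and has the same dimension, so it equals $B_k$.
\end{proof}

By Lemma \ref{lem:top}(ii), a flagged transition lowers $h^{2,1}$ by its rank. Since $H^3(Y)=0$, we have $h=\mu$ if $\iota=2$, and $h=\mu+b_1(G)$ if $\iota=1$.

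\subsection{Proof of Theorem \ref{thmA}}
By Deligne's theorem, recalled in \cite[\S4.1]{ABPZ}, the monodromy on $H^3(X)$ is Zariski dense in the symplectic group. An invariant alternating form is a multiple of the Pfaffian. Hence, for some series $\mathsf{F}$,
\[
\langle\sa\,\theta_1\cdots\theta_{2n}\rangle^X_d=\mathsf{F}\cdot\Pf(\theta_1,\dots,\theta_{2n}).
\]
Apply Proposition \ref{prop:flag} to the transition of Proposition \ref{prop:first}. Since $A\cdot\gamma_j=1$, we obtain
\begin{equation}\label{eq:middle}
\sum_{H\cdot\beta=d}\frac{(A\cdot\beta)^l}{l!}\langle\sa\,\gamma_1\cdots\gamma_l\,\theta_1\cdots\theta_{2(n-l)}\rangle^{Y_\phi}_\beta=\mathsf{F}\cdot\Pf(\theta_1,\dots,\theta_{2(n-l)}).
\end{equation}

We bound the classes which contribute. The entries of the adjugate of $M_i$ have degree $d_i-1$ and generate the ideal of the nodes of type $i$. They define the map from $\tX$ to $\PP^{d_i-1}\times\PP^{d_i-1}$ given by the right and left kernels. So
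\[
L_i+L_i^\vee=(d_i-1)H-\sum_{j\text{ of type }i}E_j,
\]
where $L_i$ and $L_i^\vee$ are nef. By \eqref{eq:Yseries}, a contributing class has the form $\pi_*\tb+\sum_{j\leq l}e_j\gamma_j$, with $e_j\in\{0,1\}$ and $\tb\in\cB_{\{1,\dots,l\}}$ effective. It follows that $0\leq L_i\cdot\beta\leq(d_i-1)d$.

If $\iota=2$, then $l=n$, and \eqref{eq:middle} is the required formula.

If $\iota=1$, apply Proposition \ref{prop:flag} again, to the transition of Proposition \ref{prop:second}. We use the divisor $A'$, the monomial $\sa\,\gamma_1\cdots\gamma_l$, and the function $w(\beta)=(A\cdot\beta)^l/l!$ on the finite set of integral classes just found. The hypothesis is \eqref{eq:middle}, which is invariant under deformation of $\phi$.

By Lemma \ref{lem:top}(ii), the classes $\gamma_1,\dots,\gamma_\mu$ chosen on $Y$ in \S\ref{sec:models} come from $\Bl_{C_0}P$. Their degrees against $H$ and the $L_i$ show that they give the classes of the same name on $Y_\phi$. The new exceptional classes are $\gamma_{\mu+1},\dots,\gamma_h$ by Lemma \ref{lem:curves}(ii), and $A'\cdot(f_a-f_b)=b-a\neq0$. Since $n-l\leq b_1(G)$, no odd insertions remain, and the result is the stated expression for $\mathsf{F}$. The sum is finite by Proposition \ref{prop:Y}. \qed

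\subsection{Proof of Theorem \ref{thmB}}
We use two decomposition theorems. Each holds after an extension of the Novikov ring and an invertible formal change of variables.
\begin{enumerate}
\item[(i)] The big quantum cohomology ring of a $\PP^1$-bundle $\PP(\mathcal{V})\to Z$ is a product of two big quantum cohomology rings of $Z$ \cite{IK}.
\item[(ii)] The big quantum cohomology ring of the blow-up of $Z$ along a smooth center $D$ of codimension $2$ is the product of those of $Z$ and $D$ \cite[Corollary 1.2]{Ir}. Novikov monomials of $D$ are sent to nonzero monomials.
\end{enumerate}
A product of projective spaces has semisimple quantum cohomology, and so does $\PP^1$ whenever its Novikov variable is nonzero. Applying (i) once, or (ii) $q$ times, shows that $Y$ is generically semisimple.

We recall the resulting formula in the notation of \cite{PPZ}. Work at a generic formal point $\tau\in H^*(Y)$, over an algebraic closure of the fraction field of $\Q[[Q,\tau]]$. Let $\mathsf{g}$ be the Poincar\'e pairing. Let $\mathsf{E}$ be quantum multiplication by the Euler field, and let $\mathsf{G}$ act on $H^{2p}(Y)$ by $p-\frac32$. Define $R(z)=1+R_1z+\cdots$ and $T(z)$ by
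\[
[R_{k+1},\mathsf{E}]=(k+\mathsf{G})R_k,\qquad T(z)=z\,(1-R^{-1}(z))\,\mathbf{1}.
\]
By the Givental--Teleman theorem \cite{Gi,Te}, see also \cite{CI} for the formal setting, the Gromov--Witten classes of $Y$ at $\tau$ are
\begin{equation}\label{eq:givental}
\Omega^\tau_{g,N}(\alpha_1,\dots,\alpha_N)=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\,\mathrm{gl}_{\Gamma*}\,\mathrm{Cont}_\Gamma.
\end{equation}
The sum is over stable graphs of type $(g,N)$, and $\mathrm{gl}_\Gamma$ is the gluing map. The class $\mathrm{Cont}_\Gamma$ is obtained by contracting the following tensors:
\begin{itemize}
\item at the $i$th leg, $R^{-1}(\psi_i)\,\alpha_i$;
\item at an edge, $\big(\mathsf{g}^{-1}-R^{-1}(\psi')\,\mathsf{g}^{-1}R^{-1}(\psi'')^t\big)/(\psi'+\psi'')$;
\item at a vertex, the topological field theory of the quantum product, with $k$ extra markings carrying $T(\psi)$, pushed forward by forgetting them and summed over $k\geq0$ with weight $1/k!$.
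\end{itemize}

All these data come from genus $0$. For $g\geq2$, the primary potential of $Y$ is $\int_{\oM_g}\Omega^\tau_{g,0}$. The differential of the genus $1$ potential is $\int_{\oM_{1,1}}\Omega^\tau_{1,1}$. Descendants are obtained from \eqref{eq:givental} by the genus $0$ change of variables of \cite{KM}. Substituting into Theorem \ref{thmA} completes the proof. \qed

\appendix
\section{Lines on the cubic threefold}
We check Theorem \ref{thmA} for the cubic threefold in genus $0$ and degree $1$. Here $Y\subset\PP^4\times\PP^2$ is cut out by three equations of bidegree $(1,1)$, and $A=L$. The exceptional curves all have one class $\gamma$. There are three classes $\beta_e$ to consider, with $H\cdot\beta_e=1$ and $L\cdot\beta_e=e\in\{0,1,2\}$.

The class $\beta_0$ is the fiber of $Y\to\PP^2$. The class $\beta_2$ is the fiber of the other small resolution, whose projection is given by $L^\vee=2H-L$. By flop invariance \cite{LR}, for curve classes $x$ and $y$,
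\[
\langle x\,y\rangle^Y_{0,\beta_0}=(L\cdot x)(L\cdot y),\qquad
\langle x\,y\rangle^Y_{0,\beta_2}=(L^\vee\cdot x)(L^\vee\cdot y).
\]
By \eqref{eq:Yseries}, the three invariants add up to zero when $y=\gamma$. Using $L\cdot H^2=L^\vee\cdot H^2=3$ and $L\cdot\gamma=-L^\vee\cdot\gamma=1$, we find:
\[
\begin{array}{c|rrr}
&\beta_0&\beta_1&\beta_2\\ \hline
\langle H^2\,\gamma\rangle&3&0&-3\\
\langle\gamma\,\gamma\rangle&1&-2&1
\end{array}
\]
Theorem \ref{thmA} weights the first row by $e$ and the second by $e^2/2$. Hence
\[
\langle H^2\,\theta_1\theta_2\rangle^X_{0,1}=-6\int_X\theta_1\cup\theta_2,\qquad
\langle\theta_1\theta_2\theta_3\theta_4\rangle^X_{0,1}=\Pf(\theta_1,\theta_2,\theta_3,\theta_4).
\]

The first equality agrees with associativity of the small quantum product. Six lines pass through a general point of $X$, so $H\star H=H^2+6Q$. Also $H\star\theta=0$ for degree reasons, and therefore $H^2\star\theta=-6Q\,\theta$. The second equality agrees with the theorem of Clemens and Griffiths \cite{CG} that the Fano surface of lines has class $\Theta^3/3!$ in the intermediate Jacobian.

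\end{document}
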